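\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GQ}{\operatorname{GQ}}
\newcommand{\BIBD}{\operatorname{BIBD}}
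\newcommand{\set}[1]{\{{#1}\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Polyphase equiangular tight frames from a skew-Hermitian form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equiangular tight frames (ETFs) are the sequences of equal-norm vectors whose coherence meets the Welch bound.
For every prime power $q$, Fickus, Jasper, Mixon, Peterson and Watson obtained an ETF of $q^3+1$ vectors in dimension $q(q^2-q+1)$ by proving that a certain generalized quadrangle of order $(q,q^2)$ is abelian.
We give a short, self-contained proof of their theorem, including its conclusions about quadrangles and distance regular graphs.
We write the polyphase synthesis matrix down directly, and deduce tightness from the fact that a three-dimensional unitary space contains no two orthogonal isotropic lines.
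The quadrangle then follows from one Fourier calculation, which also proves both directions of their correspondence between such frames and abelian generalized quadrangles.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\set{\bfphi_j}_{j=1}^n$ be $n>d$ vectors of equal nonzero norm in a Hilbert space of dimension $d$.
The lines they span cannot all be far apart: by a result of Welch~\cite{Welch74},
\begin{equation*}
\max_{j\neq j'}\frac{|\langle\bfphi_j,\bfphi_{j'}\rangle|^2}{\|\bfphi_j\|^2\|\bfphi_{j'}\|^2}\geq\frac{n-d}{d(n-1)}.
\end{equation*}
The sequences that attain this bound are the \textit{equiangular tight frames} (ETFs)~\cite{StrohmerH03}.
They are used in communication~\cite{StrohmerH03}, sparse recovery~\cite{BandeiraFMW13} and quantum measurement~\cite{RenesBSC04}.
Most known infinite families come from combinatorial designs, such as difference sets~\cite{XiaZG05} and Steiner systems~\cite{FickusMT12}, or from abelian \textit{distance regular antipodal covers of complete graphs} (DRACKNs)~\cite{GodsilH92,CoutinhoGSZ16}.

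Fickus, Jasper, Mixon, Peterson and Watson~\cite{FickusJMPW19} found another family by replacing the ones in the incidence matrix of a \textit{balanced incomplete block design} (BIBD) with monomials over an abelian group.
Their Theorem~4.3 identifies certain of these \textit{polyphase BIBD ETFs} with abelian \textit{generalized quadrangles} (GQs).
Their main result, Theorem~5.2, is that an abelian $\GQ(q,q^2)$ over $\bbZ_{q+1}$ exists for every prime power $q$.
It yields an abelian DRACKN, as well as ETFs with
\begin{equation}
\label{eq.parameters}
d=q(q^2-q+1),\qquad n=q^3+1,\qquad n-d=q^2-q+1.
\end{equation}
Their proof verifies that the Hermitian surface in $\bbF_{q^2}^4$ is a $\GQ(q^2,q)$, finds an ovoid in it, arranges its vertices and blocks into orbits under a group action due to Brouwer~\cite{Godsil92}, dualizes, and then applies their Theorem~4.3.

Other routes to these objects are known.
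The closest to ours is De Bruyn's description of GQs with a \textit{spread of symmetry} by means of \textit{admissible triples}~\cite{DeBruyn99}; see also~\cite{DeBruynT02}.
Such a triple consists of a BIBD, a group, and a group-valued function $\Delta$ such that $\Delta(x,y)\Delta(y,w)=\Delta(x,w)$ exactly when $x,y,w$ lie in a block.
One example is the classical unital with $\Delta(x,y)=-h(x,y)^{q-1}$, where $h$ is its Hermitian form, and another is the affine plane with the determinant.\footnote{We describe~\cite{DeBruyn99} from memory. None of our proofs depends on it.}
The first gives the elliptic quadric $Q(5,q)$, which also arises from $h$ by field reduction~\cite{LavrauwV13}.
McCulloch~\cite{McCulloch25} gives a related criterion in the language of gain graphs, and verifies it for affine planes.
Iverson and Mixon~\cite{IversonM1,IversonM2} obtain Gram matrices with parameters~\eqref{eq.parameters} from unitary groups through their theory of Higman pairs; the real case goes back to Taylor's two-graphs~\cite{Taylor77}.
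Phased BIBDs are recovered from Gram matrices, using regular simplices, in~\cite{FickusJKM18,FickusL23}.

In this paper, we prove Theorem~5.2 of~\cite{FickusJMPW19} by constructing the frame first.
The objects involved are the known ones, and our contribution is the shorter argument.
We choose one basis for each block of the unital.
That basis lists the vertices of the block, supplies their phases, and turns tightness into the statement that a nontrivial character of $\bbF_{q^2}^\times/\bbF_q^\times$ sums to zero.
We assume only linear algebra, the basic facts about finite fields, and the orthogonality of characters.

Section~2 fixes the definitions.
In Section~3 we give a test for tightness (Lemma~\ref{lem.phased}), and then prove Theorem~4.3 of~\cite{FickusJMPW19} by reading the defining equation of a GQ one character at a time (Theorem~\ref{thm.equivalence}).
Section~4 applies the test twice.
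Theorem~\ref{thm.affine} recovers the abelian $\GQ(q-1,q+1)$ of~\cite{FickusJMPW19}, and is not used afterwards.
Theorem~\ref{thm.main} is the main result.

\section{Background}

Our terminology is that of~\cite{FickusJMPW19}.
We write $\bfone$ and $\bfJ$ for all-ones vectors and matrices.
Incidence matrices have one row for each block and one column for each vertex.
Throughout, $s\geq1$ and $t\geq2$ are integers, and
\begin{equation*}
k=s+1,\qquad v=st+1.
\end{equation*}

\subsection{Equiangular tight frames}

The columns of a nonzero matrix $\bfPhi$ form a \textit{tight frame for their span} if $\bfPhi\bfPhi^*$ acts on that span as a scalar $a>0$, that is, if $\bfPhi\bfPhi^*\bfPhi=a\bfPhi$.
Then $\frac1a\bfPhi\bfPhi^*$ is the orthogonal projection onto the span, whose dimension is therefore $\frac1a\Tr(\bfPhi^*\bfPhi)$.
The columns are \textit{equiangular} if $\bfPhi^*\bfPhi$ has constant diagonal and its other entries have constant modulus.
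When both properties hold, they form an \textit{ETF for their span}.

\subsection{Block designs and generalized quadrangles}

A $\BIBD(v,k,1)$ has $v$ vertices and blocks of size $k$, with any two distinct vertices lying in exactly one block.
Each vertex then lies in $\frac{v-1}{k-1}=t$ blocks.
So a $\set{0,1}$-matrix $\bfX$ with $v$ columns is the incidence matrix of such a design precisely when
\begin{equation}
\label{eq.BIBD}
\bfX^\rmT\bfX=(t-1)\bfI+\bfJ,\qquad \bfX\bfone=k\bfone.
\end{equation}
Replacing the ones of $\bfX$ with complex numbers of modulus one gives a \textit{phased} $\BIBD(v,k,1)$.

A $\GQ(s,t)$ is an incidence structure in which
\begin{enumerate}
\item[(G1)] each block has $s+1$ vertices, and each vertex lies in $t+1$ blocks;
\item[(G2)] no two distinct vertices lie together in more than one block;
\item[(G3)] a vertex outside a given block shares a block with exactly one vertex of the given block.
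\end{enumerate}
Suppose an incidence matrix $\bfZ$ satisfies (G1) and (G2).
The $(i,j)$ entry of $\bfZ\bfZ^\rmT\bfZ$ counts the pairs $(i',j')$ with $\bfZ(i,j')=\bfZ(i',j')=\bfZ(i',j)=1$.
When $\bfZ(i,j)=1$, (G2) forces $i'=i$ or $j'=j$, and the count is $s+t+1$.
Thus (G3) is then equivalent to
\begin{equation}
\label{eq.GQ}
\bfZ\bfZ^\rmT\bfZ=(s+t)\bfZ+\bfJ.
\end{equation}

\subsection{Polyphase matrices and abelian covers of complete graphs}

Let $\calG$ be an abelian group of order $k$.
A \textit{polyphase matrix} $\bfPhi(z)$ has entries in the group ring $\bbC\calG$, which is spanned by the \textit{monomials} $z^g$, $g\in\calG$.
Its adjoint $\bfPhi^*(z)$ is its conjugate transpose, where $\overline{z^g}=z^{-g}$.
For a character $\gamma$ of $\calG$, substituting $\gamma(g)$ for $z^g$ gives a complex matrix $\bfPhi(\gamma)$.
These evaluations respect products and adjoints, and together they determine $\bfPhi(z)$.
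Substituting instead the $k\times k$ permutation matrix $\bfT^g$, defined by $(\bfT^g\bfx)(g')=\bfx(g'-g)$, gives a block matrix $\bfPhi(\bfT)$.
Regard $\overline\gamma$ as a vector in $\bbC^\calG$.
Since $\bfT^g\overline{\gamma}=\gamma(g)\overline{\gamma}$, all vectors $\bfy,\bfw$ of the appropriate lengths satisfy
\begin{equation}
\label{eq.Fourier}
\bfPhi(\bfT)(\bfy\otimes\overline\gamma)=(\bfPhi(\gamma)\bfy)\otimes\overline\gamma,
\qquad
\bfPhi(\bfT)^\rmT(\bfw\otimes\overline\gamma)=(\bfPhi(\gamma)^*\bfw)\otimes\overline\gamma.
\end{equation}

An \textit{abelian $(v,k,c)$-DRACKN} is a self-adjoint $v\times v$ polyphase matrix $\bfA(z)$, with zeros on the diagonal and monomials elsewhere, such that
\begin{equation}
\label{eq.DRACKN}
\bfA(z)^2=(v-kc-2)\bfA(z)+(v-1)\bfI+c\Bigl(\sum_{g\in\calG}z^g\Bigr)(\bfJ-\bfI).
\end{equation}

\section{Phased and polyphase BIBD ETFs}

We begin with the tightness criterion in Theorem~3.4 of~\cite{FickusJMPW19}, restated in terms of the Gram matrix and proved here in full.

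\begin{lemma}
\label{lem.phased}
Let $\bfPhi$ be a phased $\BIBD(v,k,1)$ and let $\bfA=\bfPhi^*\bfPhi-t\bfI$.
The following are equivalent:
\begin{enumerate}
\item[(i)] the columns of $\bfPhi$ form an ETF for their span;
\item[(ii)] $\bfPhi\bfPhi^*\bfPhi=(s+t)\bfPhi$, that is, $\bfPhi\bfA=s\bfPhi$;
\item[(iii)] $(\bfPhi\bfA)(i,j)=0$ whenever vertex $j$ is not in block $i$.
\end{enumerate}
When they hold, the span has dimension $\frac{vt}{s+t}$.
\end{lemma}

\begin{proof}
The diagonal of $\bfA$ is zero, and if $i$ is the block containing distinct vertices $j'$ and $j$ then
\begin{equation}
\label{eq.Gram}
\bfA(j',j)=\overline{\bfPhi(i,j')}\bfPhi(i,j).
\end{equation}
So the columns are equiangular, and (ii) implies (i).
Conversely, if $\bfPhi\bfPhi^*\bfPhi=a\bfPhi$, the diagonal of $(\bfPhi^*\bfPhi)^2=a\bfPhi^*\bfPhi$ reads $t^2+st=at$.
Hence $a=s+t$, which gives (ii) and the dimension.
Finally, when $j$ is in block $i$, \eqref{eq.Gram} shows that each of the other $s$ vertices of that block contributes $\bfPhi(i,j)$ to $(\bfPhi\bfA)(i,j)$.
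Thus $\bfPhi\bfA=s\bfPhi$ always holds at such entries, and (ii) is equivalent to (iii).
\end{proof}

\begin{definition}[\cite{FickusJMPW19}]
Let $\calG$ be an abelian group of order $k$.
A \textit{$(v,k,k)$-polyphase BIBD ETF} is a matrix $\bfPhi(z)$, obtained by replacing the ones in the incidence matrix of a $\BIBD(v,k,1)$ with monomials over $\calG$, such that the columns of $\bfPhi(\gamma)$ form an ETF for their span for each nontrivial character $\gamma$.
A $\GQ(s,t)$ is \textit{abelian over $\calG$} if, for some such $\bfPhi(z)$, it has the incidence matrix
\begin{equation}
\label{eq.Z}
\bfZ=\begin{bmatrix}\bfI_v\otimes\bfone_k^\rmT\\ \bfPhi(\bfT)\end{bmatrix}.
\end{equation}
\end{definition}

The first $v$ rows of $\bfZ$ partition its columns into $v$ \textit{fibers} of size $k$, and so form a spread.
The next result is Theorem~4.3 of~\cite{FickusJMPW19}.
Decomposing an abelian cover by characters is a standard device~\cite{GodsilH92}.
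Applied to~\eqref{eq.GQ} itself, it gives both directions at once: the trivial character contributes the design, and the other characters contribute tightness.

\begin{theorem}
\label{thm.equivalence}
Let $\bfPhi(z)$ have $v$ columns, with each entry either zero or a monomial over an abelian group $\calG$ of order $k$.
Then $\bfPhi(z)$ is a $(v,k,k)$-polyphase BIBD ETF if and only if~\eqref{eq.Z} is the incidence matrix of a $\GQ(s,t)$.
When this holds:
\begin{enumerate}
\item[(a)] for nontrivial $\gamma$, the ETF $\bfPhi(\gamma)$ has $n=st+1$, $d=\frac{t(st+1)}{s+t}$ and $n-d=\frac{s(st+1)}{s+t}$;
\item[(b)] if $k$ is even, at least one of these ETFs is real;
\item[(c)] $\bfA(z)=\bfPhi^*(z)\bfPhi(z)-t\bfI$ is an abelian $(st+1,s+1,t-1)$-DRACKN.
\end{enumerate}
\end{theorem}

\begin{proof}
The vectors $\bfy\otimes\overline\gamma$, with $\bfy\in\bbC^v$ and $\gamma$ a character, span $\bbC^{vk}$.
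We test~\eqref{eq.GQ} on them, using~\eqref{eq.Fourier}.
If $\gamma$ is nontrivial, both $\bfI_v\otimes\bfone_k^\rmT$ and $\bfJ$ annihilate $\bfy\otimes\overline\gamma$.
On these vectors, \eqref{eq.GQ} therefore says
\begin{equation*}
\bfPhi(\gamma)\bfPhi(\gamma)^*\bfPhi(\gamma)=(s+t)\bfPhi(\gamma).
\end{equation*}
If $\gamma$ is trivial, $\bfX=\bfPhi(\gamma)$ is the $\set{0,1}$-matrix marking the nonzero entries of $\bfPhi(z)$.
Then $\bfZ^\rmT\bfZ-(s+t)\bfI$ maps $\bfy\otimes\bfone$ to $(\bfM\bfy)\otimes\bfone$, where $\bfM=\bfX^\rmT\bfX-(t-1)\bfI$.
On these vectors, the top and bottom parts of~\eqref{eq.GQ} say $k\bfM=k\bfJ$ and $\bfX\bfM=k\bfJ$, which together are equivalent to~\eqref{eq.BIBD}.
By Lemma~\ref{lem.phased}, \eqref{eq.GQ} thus holds if and only if $\bfPhi(z)$ is a polyphase BIBD ETF.

To finish the equivalence, we check that~\eqref{eq.BIBD} implies (G1) and (G2).
The nonzero $k\times k$ blocks of $\bfPhi(\bfT)$ are permutation matrices.
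So $\bfZ$ has row sums $s+1$ and column sums $t+1$, and two columns in one fiber overlap only in the top row belonging to that fiber.
Columns in distinct fibers $j,j'$ can overlap only in the $k$ rows that come from the one block of the BIBD containing $j$ and $j'$, and each has a single $1$ in those rows.

Part (a) follows from Lemma~\ref{lem.phased}.
For (b), an abelian group of even order has a nontrivial $\set{\pm1}$-valued character.
For (c), $\bfA(z)$ is self-adjoint with zero diagonal, and as in~\eqref{eq.Gram} its other entries are monomials.
Take $c=t-1$, so that $v-kc-2=s-t$.
At a nontrivial character, \eqref{eq.DRACKN} becomes $(\bfA+t\bfI)\bfA=s(\bfA+t\bfI)$, which is $\bfPhi\bfA=s\bfPhi$ multiplied on the left by $\bfPhi^*$.
At the trivial character, it becomes the identity $(\bfJ-\bfI)^2=(v-2)(\bfJ-\bfI)+(v-1)\bfI$.
\end{proof}

\section{Direct constructions of abelian generalized quadrangles}

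In both constructions below, the phases are chosen so that each sum in Lemma~\ref{lem.phased}(iii) is the sum of a nontrivial character over the whole group.

\subsection{An abelian $\GQ(q-1,q+1)$ from the determinant}

For $\bfx,\bfy\in\bbF_q^2$, write $\det(\bfx,\bfy)=x_1y_2-x_2y_1$.

\begin{theorem}
\label{thm.affine}
Let $q$ be a prime power, and choose a point $\bfp_L$ on each affine line $L$ in $\bbF_q^2$.
For $\bfx\in\bbF_q^2$, let the $(L,\bfx)$ entry of $\bfPhi(z)$ be $z^{\det(\bfx,\bfp_L)}$ if $\bfx\in L$, and zero otherwise.
Then $\bfPhi(z)$ is a $(q^2,q,q)$-polyphase BIBD ETF over the additive group of $\bbF_q$, and so the conclusions of Theorem~\ref{thm.equivalence} hold with $(s,t)=(q-1,q+1)$.
\end{theorem}

\begin{proof}
The lines form a $\BIBD(q^2,q,1)$.
Fix a nontrivial $\gamma$, let $\bfPhi=\bfPhi(\gamma)$, and let $\bfA$ be as in Lemma~\ref{lem.phased}.
For distinct $\bfx,\bfy$ on a line $L$, expanding $\det(\bfy-\bfp_L,\bfx-\bfp_L)=0$ and using~\eqref{eq.Gram} gives $\bfA(\bfx,\bfy)=\gamma(\det(\bfy,\bfx))$.
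So for any line $L$ and any $\bfy\notin L$,
\begin{equation*}
(\bfPhi\bfA)(L,\bfy)=\sum_{\bfx\in L}\gamma\bigl(\det(\bfx,\bfp_L-\bfy)\bigr).
\end{equation*}
As $\bfp_L-\bfy$ is not parallel to $L$, the determinant takes each value in $\bbF_q$ once.
The sum is zero, and Lemma~\ref{lem.phased} applies.
\end{proof}

Taking $\bfp_L$ on the second coordinate axis when $L$ is not vertical, and on the first when it is, gives the gain function of~\cite{McCulloch25}.
Multiplying column $\bfx$ by $z^{x_1x_2}$ then gives the matrix in Theorem~5.1 of~\cite{FickusJMPW19}.

\subsection{An abelian $\GQ(q,q^2)$ from a skew-Hermitian form}

We now prove Theorem~5.2 of~\cite{FickusJMPW19}.
In the arXiv version, part (c) is printed with $(q+1)\bfI$ in place of $q^2\bfI$.
This is a misprint, since the diagonal entries of $\bfPhi^*(z)\bfPhi(z)$ are $t=q^2$.

\begin{theorem}
\label{thm.main}
For every prime power $q$ there is a $(q^3+1,q+1,q+1)$-polyphase BIBD ETF $\bfPhi(z)$ over $\bbZ_{q+1}$, and~\eqref{eq.Z} is then the incidence matrix of an abelian $\GQ(q,q^2)$.
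Moreover:
\begin{enumerate}
\item[(a)] for nontrivial $\gamma$, the columns of the phased BIBD $\bfPhi(\gamma)$ form an ETF with parameters~\eqref{eq.parameters};
\item[(b)] if $q$ is odd, at least one of these ETFs is real;
\item[(c)] $\bfPhi^*(z)\bfPhi(z)-q^2\bfI$ is an abelian $(q^3+1,q+1,q^2-1)$-DRACKN.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{The vertices.}
Let $\alpha$ generate $\bbF_{q^2}^\times$, so that $\alpha^{q+1}$ generates $\bbF_q^\times$.
On $\bbF_{q^2}^3$, define
\begin{equation*}
[\bfx,\bfy]=x_1^qy_2-x_2^qy_1+(\alpha^q-\alpha)x_3^qy_3.
\end{equation*}
This sesquilinear form is nondegenerate and satisfies $[\bfy,\bfx]=-[\bfx,\bfy]^q$.
Call a nonzero $\bfx$ \textit{isotropic} if $[\bfx,\bfx]=0$.
When $x_1=0$ this means $x_3=0$, and when $x_1=1$ it means $x_2-\alpha x_3^{q+1}\in\bbF_q$.
So up to scalars, the isotropic vectors are the $q^3+1$ members of
\begin{equation*}
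\calV=\set{(0,1,0)}\cup\set{(1,\,c+\alpha a^{q+1},\,a): a\in\bbF_{q^2},\ c\in\bbF_q}.
\end{equation*}
A plane (two-dimensional subspace) cannot lie in its one-dimensional orthogonal complement, so
\begin{equation}
\label{eq.key}
[\bfx,\bfy]\neq0\quad\text{whenever $\bfx$ and $\bfy$ are isotropic and linearly independent.}
\end{equation}

\textit{The blocks.}
Let $\calB$ be the set of planes spanned by two members of $\calV$.
By~\eqref{eq.key} and rescaling, each $P\in\calB$ has a basis of isotropic vectors $\bfu,\bfw$ with $[\bfu,\bfw]=1$.
Fix one for each $P$.
For all $c,c'\in\bbF_{q^2}$,
\begin{equation}
\label{eq.basis}
[\bfu,c\bfu+\bfw]=1,\qquad [c\bfu+\bfw,c'\bfu+\bfw]=c^q-c'.
\end{equation}
So up to scalars, the isotropic vectors in $P$ are the $q+1$ members of
\begin{equation*}
\calS_P=\set{\bfu}\cup\set{c\bfu+\bfw: c\in\bbF_q}.
\end{equation*}
Two vertices span exactly one plane, and so $(\calV,\calB)$ is a $\BIBD(q^3+1,q+1,1)$.
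Define the $(P,\bfx)$ entry of $\bfPhi(z)$, with exponents read modulo $q+1$, by
\begin{equation}
\label{eq.definition}
\bfPhi(z;P,\bfx)=\begin{cases}z^j,&\bfx\in\alpha^j\calS_P,\\0,&\bfx\notin P.\end{cases}
\end{equation}

\textit{Tightness.}
Fix a nontrivial character $\gamma$ of $\bbZ_{q+1}$, and let $\bfPhi=\bfPhi(\gamma)$ and $\bfA=\bfPhi^*\bfPhi-q^2\bfI$.
Then $\chi(\alpha^j)=\gamma(j)$ defines a nontrivial character of $\bbF_{q^2}^\times/\bbF_q^\times$, and $\chi(\lambda^q)=\overline{\chi(\lambda)}$.
Given distinct vertices $\bfx,\bfy$ spanning $P$, write $\bfx=\lambda\bfp$ and $\bfy=\mu\bfp'$ with $\bfp,\bfp'\in\calS_P$.
By~\eqref{eq.basis}, $[\bfp,\bfp']\in\bbF_q^\times$, and so~\eqref{eq.Gram} gives
\begin{equation}
\label{eq.signature}
\bfA(\bfx,\bfy)=\overline{\chi(\lambda)}\chi(\mu)=\chi\bigl(\lambda^q\mu[\bfp,\bfp']\bigr)=\chi([\bfx,\bfy]).
\end{equation}
Now take any $P\in\calB$ and any vertex $\bfy\notin P$.
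Writing the vertices in $P$ as $\lambda_{\bfp}\bfp$ with $\bfp\in\calS_P$,
\begin{equation}
\label{eq.sum}
(\bfPhi\bfA)(P,\bfy)=\sum_{\bfp\in\calS_P}\chi(\lambda_{\bfp})\chi([\lambda_{\bfp}\bfp,\bfy])=\sum_{\bfp\in\calS_P}\chi([\bfp,\bfy]).
\end{equation}
The set $\calS_P$ has exactly one vector on each one-dimensional $\bbF_q$-subspace of $\bbF_q\bfu+\bbF_q\bfw$.
By~\eqref{eq.key}, the $\bbF_q$-linear map $\bfp\mapsto[\bfp,\bfy]$ from this space to $\bbF_{q^2}$ vanishes on none of them.
It is therefore injective, and so bijective.
Hence it carries $\calS_P$ to a set of coset representatives for $\bbF_{q^2}^\times/\bbF_q^\times$, and~\eqref{eq.sum} is zero.

By Lemma~\ref{lem.phased}, $\bfPhi(z)$ is a polyphase BIBD ETF.
The remaining claims are Theorem~\ref{thm.equivalence} with $(s,t)=(q,q^2)$.
\end{proof}

\begin{example}
Let $q=2$, so that $\alpha^2=\alpha+1$.
The plane $P$ given by $x_3=0$ contains the three vertices $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$.
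We may take these to be $\calS_P$, and then the three nonzero entries in row $P$ of $\bfPhi(z)$ all equal $1$.
The other six vertices are $\bfy=(1,b,a)$ with $b\in\set{\alpha,\alpha^2}$ and $a\neq0$.
For each of them, the values $[\bfp,\bfy]$ are $b$, $1$ and $b+1$, namely the three elements of $\bbF_4^\times$.
So~\eqref{eq.sum} is the sum of the cube roots of unity.
The whole matrix is $12\times9$, and gives an ETF with $(d,n)=(6,9)$.
\end{example}

We close by comparing this argument with the earlier ones.
Relative to~\cite{FickusJMPW19}, it dispenses with the Hermitian surface, the case-by-case count of the blocks through a vertex (their Appendix~B), the ovoid, the orbits and the dualization.
Our proof of Theorem~\ref{thm.equivalence} also replaces their two separate block-matrix arguments, together with the clique argument for strongly regular graphs that they take from~\cite{Brouwer84}.

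The geometry behind~\eqref{eq.definition} is classical.
Under the isomorphism $\lambda\bbF_q^\times\mapsto\lambda^{q-1}$, the class of $[\bfx,\bfy]$ in~\eqref{eq.signature} becomes the function $\Delta$ of the introduction.
The space $\bbF_q\bfu+\bbF_q\bfw$ is a line of $Q(5,q)$, and restricting a linear map to a line is how one usually verifies (G3) for a quadric~\cite{PayneT09}.
A proof of Theorem~\ref{thm.main} from either description first builds the GQ.
With admissible triples, one characterizes the collinear triples of the unital in terms of $\Delta$ and then proves that admissible triples give GQs.
With the quadric, one establishes its axioms and parameters and then determines how the scalars act on its lines.
In both cases the frame must still be extracted, by Theorem~4.3 of~\cite{FickusJMPW19} or an equivalent argument.
The approach of~\cite{IversonM1,IversonM2} needs the structure of the unitary group and its association scheme, and leaves the phased design to be recovered from a Gram matrix.
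Here, \eqref{eq.definition} is already the synthesis matrix, and~\eqref{eq.sum} proves that it is tight before any quadrangle appears.

\end{document}
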